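\documentclass[amsmath,amssymb,amsfonts]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{{\bf u}}
\newcommand{\bG}{{\bf G}}
\newcommand{\be}{{\bf e}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A Shannon--Hartley law for signal transmission in a chaotic network.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cessac and Sepulchre showed numerically that a weak, slowly modulated signal can cross a chaotic network of sigmoidal relays, if its carrier is resonant and the receiver averages over a very long window. We prove coding theorems for the same model, without any assumption of hyperbolicity, mixing or linear response. The input has amplitude $\epsilon$, one node is read with Gaussian noise of size $\sigma$, and the initial state is arbitrary and unknown. If the shortest paths from sender to receiver have a common sign, the capacity is at least $\frac12\log(1+2\Gamma^2\epsilon^2/\pi e\sigma^2)$ for all $\epsilon$ and $\sigma$. Here $\log\Gamma$ is the mean logarithmic gain of these paths minus the sum of the positive Lyapunov exponents. This is optimal up to an additive constant. For chains with arbitrary feedback it gives the information rate of a white input exactly as $\sigma\to0$. For all weights outside finitely many hyperplanes, \textit{every} pair joined by a path has positive capacity, which grows like $\log(1/\sigma)$. This covers all the pairs of the network of Cessac and Sepulchre.
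\end{abstract}

\maketitle

{\bf
A small signal injected in a chaotic network is buried under fluctuations much larger than itself. One can dig it out by averaging, but averaging is slow, because it treats these fluctuations as noise. They are large, yet they are almost predictable: what is new in them at each step is measured by the positive Lyapunov exponents.

We show that this novelty is all that a receiver has to pay for. In Shannon's formula for the rate of a noisy channel, chaos does no more than multiply the noise of the measuring device by a fixed factor. An arbitrarily weak signal therefore carries several bits per time step, provided that it is read with a proportionate precision. Nobody needs to know or control the state of the network, and the carrier need not be resonant.
}

\bigskip

How fast can one send a message through a network whose spontaneous activity is chaotic? Cessac and Sepulchre \cite{CS} approached this question with Ruelle's linear response theory \cite{Ruelle}, assuming that their network behaves as a hyperbolic system. They located resonances of the susceptibility and used them as carriers. In their simulations an envelope of amplitude $10^{-3}$ is recovered with a window of $10^6$ steps, and the recovery succeeds at some nodes and fails at others. No rate or error bound was proved.

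Other works treat parts of the question. Small controls can write a message in a chaotic orbit \cite{HGO}, but the sender must then monitor the state. The inverse system method \cite{FHS} needs an inverse that synchronizes. Baptista and Kurths \cite{BK} express with Lyapunov exponents the information shared by the activities of two nodes, which is not the rate of an injected message. Baggio et al.\ \cite{Baggio} study the rate of injected messages, in linear networks. The closest work is that of Lajoie, Thivierge and Shea-Brown \cite{LTS}. They bound the entropy of the response of a chaotic spiking network to a given input by the sum of the positive exponents, and they leave the mutual information between input and response as an open problem. Stimulus discrimination in such networks was then studied numerically \cite{LLTS}. We know of no earlier coding theorem for these systems.

One cannot get a useful bound for weak signals by subtracting the entropy of chaos from the rate of the input, since the difference is then negative. We use instead an entropy power inequality for monotone nonlinear maps, in which the two quantities enter through a ratio. Section \ref{SGen} states the results. Section \ref{SProp} applies them to the network of \cite{CS} and gives the proofs.

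\section{General setting and results.}\label{SGen}

The model is that of \cite{CS}. There are $N$ nodes, with a link from $l$ to $k$ when $J_{kl}\neq0$. The sender acts on the node $j$:
\begin{equation}\label{dyn}
\bu(t+1)=\bG(\bu(t))+\xi(t)\be_j,\qquad \bG(\bu)=\cJ f(\bu)+\theta,\qquad |\xi(t)|\le\epsilon .
\end{equation}
Here $f(x)=\tanh(gx)$, $g>0$, acts on each coordinate. After one step every orbit lies in the invariant box $B=\{|u_k|\le\sum_l|J_{kl}|+|\theta_k|+\epsilon\}$, and we take $\bu(0)\in B$.

The receiver reads the node $i$. If no directed path leads from $j$ to $i$, nothing can be transmitted. We assume from now on that there is such a path, and we let $d$ be the length of the shortest one ($d=0$ if $i=j$). By induction on $s$, at a node $k$ whose distance from $j$ is at least $s$, the value $u_k(t+1+s)$ does not depend on the inputs after time $t$. Hence
\begin{equation}\label{out}
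y_t:=u_i(t+d+1)=F(\bu(t),\xi(t)),\qquad F(\bu,x)=\big[\bG^d(\bG(\bu)+x\be_j)\big]_i .
\end{equation}
The receiver observes $z_t=y_t+\sigma w_t$, where $\sigma>0$ and the $w_t$ are independent standard Gaussians. We write $z^n=(z_0,\dots,z_{n-1})$, and likewise $y^n$, $\xi^n$. Logarithms are natural. The letters $H$, $h$, $I$ denote entropy, differential entropy and mutual information.

A \textit{code} of length $n$ consists of $M$ words in $[-\epsilon,\epsilon]^n$ and of a rule that guesses the word from $z^n$. Its \textit{error} is the probability of a wrong guess, for equally likely words and for the worst $\bu(0)\in B$. The \textit{capacity} $C(\epsilon,\sigma)$ is the supremum of the rates $R$ such that there are codes with $M\ge e^{nR}$ whose error tends to $0$ as $n\to\infty$. Codes may depend on the parameters of (\ref{dyn}). There is no feedback and no shared randomness.

The instantaneous gain is a sum over the shortest paths $j=k_0\to\dots\to k_d=i$:
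\begin{equation}\label{gain}
a(\bu(t),\xi(t)):=\partial_xF(\bu(t),\xi(t))=\sum_{\rm paths}\ \prod_{l=1}^dJ_{k_lk_{l-1}}f'(u_{k_{l-1}}(t+l)).
\end{equation}
Its average over the spontaneous activity is the response $\chi_{ij}(d)$ of \cite{CS}. We call the pair $j\to i$ \textit{coherent} if the products of the weights along its shortest paths all have the same sign. This holds when there is a direct link or a unique shortest path. For a coherent pair, $\gamma:=\min|a|$ over $B\times[-\epsilon,\epsilon]$ is positive.

The input is called \textit{white} if the $\xi(t)$ are independent, uniform on $[-\epsilon,\epsilon]$, and independent of $\bu(0)$ and of the noise. Then $\bu(t)$ is a Feller Markov chain on the compact set $B$, so it has stationary laws $\nu$. For a matrix $A$ with singular values $s_k$, put $\cV(A)=\prod_k\max(1,s_k)$. This is the norm of $A$ acting on the exterior algebra, so it is submultiplicative. With $D_m=\partial\bu(m)/\partial\bu(0)$, define
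\begin{equation}\label{Gamma}
\ell(\nu)=\E_\nu\log|a|,\qquad \Lambda(\nu)=\lim_{m\to\infty}\frac1m\E_\nu\log\cV(D_m),\qquad \Gamma=\inf_\nu e^{\ell(\nu)-\Lambda(\nu)} .
\end{equation}
For ergodic $\nu$, $\Lambda(\nu)$ is the sum of the positive Lyapunov exponents of the driven network. Since $0<f'\le g$, we have $\cV(D_1)\le\cV(g\cJ)$. Thus $\Gamma\ge\gamma/\cV(g\cJ)$ for a coherent pair, and this is bounded away from $0$ uniformly in $\epsilon\le1$.

\begin{theorem}\label{T1}
For any network, any coherent pair and all $\epsilon,\sigma>0$,
\begin{equation}\label{main}
C(\epsilon,\sigma)\ \ge\ \frac12\log\Big(1+\frac{2}{\pi e}\,\frac{\Gamma^2\epsilon^2}{\sigma^2}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For any pair, $C(\epsilon,\sigma)\le\log(1+\epsilon/\sigma)+K$, where $K$ depends only on $N$ and $g\|\cJ\|$. Hence, for a coherent pair, $C(\epsilon,\sigma)-\log(1+\epsilon/\sigma)$ is bounded uniformly in $0<\epsilon\le1$ and $\sigma>0$.
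\end{theorem}

Paths of opposite signs can cancel each other. The following condition prevents a complete cancellation.

\medskip
\noindent(W) \textit{If a node has $K_b$ outgoing links, no two of them have weights whose ratio has modulus $p/q$, with integers $1\le q\le p<K_b$.}
\medskip

\noindent On any given graph, (W) excludes only finitely many hyperplanes. It holds almost surely for the Gaussian weights used in \cite{CS}.

\begin{theorem}\label{T3}
Assume (W). For all $g$ and $\theta$, every pair joined by a path has $C(\epsilon,\sigma)>0$ for all $\epsilon,\sigma>0$. For fixed $\epsilon$, $C(\epsilon,\sigma)=\log(1/\sigma)+O(1)$ as $\sigma\to0$.
\end{theorem}

Finally, the terms in (\ref{Gamma}) are not artefacts of the proof. When $d=N-1$, the network is a chain from $j$ to $i$ with arbitrary backward links and self-links.

\begin{theorem}\label{T4}
Let $d=N-1$ and $\det\cJ\ne0$. Let the input be white, and let $\bu(0)$ have an ergodic stationary law $\nu$. Then the lower and upper limits of $I(\xi^n;z^n)/n$ as $n\to\infty$ are both equal to
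\[
\frac12\log\frac{2\epsilon^2}{\pi e\sigma^2}+\ell(\nu)-\Lambda(\nu)+o(1)\qquad(\sigma\to0).
\]
\end{theorem}

These statements call for some comments.

\begin{enumerate}
\item For $\cJ=0$ and $i=j$ we have $\Gamma=1$, and (\ref{main}) is the classical bound for a peak limited channel \cite{Shannon}. For stable linear filters, a bound with a geometric mean gain is given in \cite{SOW}. In (\ref{main}), \textit{chaos multiplies the readout noise by $e^{\Lambda}$}. The variance of the chaotic background does not appear.

\item In particular, the capacity does not tend to $0$ with $\epsilon$ if $\epsilon/\sigma$ is kept fixed. An averaging receiver has no such property, since it must still average out the background when $\sigma=0$.

\item For $\epsilon\ll\sigma$ the bound is of order $\epsilon^2/\sigma^2$, and no bound valid for all networks can have a better order. Indeed, if $g\|\cJ\|<1$, a driven orbit stays within $\epsilon'=\epsilon/(1-g\|\cJ\|)$ of the free one, so $C\le\frac12\log(1+\epsilon'^2/\sigma^2)$.

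\item If the shortest path is unique, stationarity gives
\[
\ell(\nu)=\sum_{l=1}^d\big[\log|J_{k_lk_{l-1}}|+\E_\nu\log f'(u_{k_{l-1}})\big].
\]
This quantifies the observation of \cite{CS} that a saturated hub is a poor relay. Each relay contributes an additive term, and the time correlations between relays play no role.
\end{enumerate}

\section{Transmission rates.}\label{SProp}

\subsection{Model example.}

Take the matrix printed in \cite{CS}, with $g=3$ and nodes $0,\dots,8$. Its graph contains the cycle $0\to1\to5\to4\to2\to6\to7\to3\to8\to0$, so all pairs are joined.

It also satisfies (W). No node has more than $8$ outgoing links, so a forbidden ratio has $p\le7$. Write the moduli of the weights in thousandths and remove the prime factors $2,3,5,7$. Within a column the results are distinct, except for four couples, whose ratios are $416/234=16/9$, $1312/287=32/7$, $140/7=20$ and $852/213=4$. Only the last has $p\le7$, and it belongs to the node $2$, which has two outgoing links. Thus Theorem \ref{T3} applies to all $81$ ordered pairs.

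In \cite{CS}, a signal sent from $0$ is recovered at $5$ but not well at $2$, $3$ or $8$. The pairs $0\to2$ and $0\to3$ have a unique shortest path and obey (\ref{main}). The pair $0\to8$ has two shortest paths of opposite signs, and Theorem \ref{T3} covers it. So none of these three nodes is cut off from the sender.

Explicit rates can be obtained by hand. Consider the pair $7\to3$ with $\epsilon=10^{-3}$, which is the first example of modulation in \cite{CS}. The thresholds are described there only as small, and we assume $|\theta_7|\le0.1$. Then $|u_7|\le1.1$, so
\[
\gamma\ge0.722\times3/\cosh^2(3.3)>e^{-4.45}.
\]
Also $\sum J_{kl}^2<12.83$. The inequality between arithmetic and geometric means gives $\cV(3\cJ)\le\max_{k\le9}(9\times12.83/k)^{k/2}<e^{11.49}$. Since $\frac12\log(\pi e/2)<0.73$,
\[
C\ge\log(\epsilon/\sigma)-16.67 .
\]
With $\sigma=10^{-12}$ this is \textit{more than $5$ bits per time step}. The receiver of \cite{CS}, which has no readout noise, uses $10^6$ steps for one value of the envelope. Our constant comes from worst case estimates and is presumably far too large. If $\Lambda$ is close to the value $0.153$ reported in \cite{CS} for the free network, the term due to chaos is about $0.22$ bit per step.

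\subsection{Entropy of the chaotic background.}

In this subsection and the next, the input is white and $\bu(0)$ has an arbitrary law $\mu$ on $B$. Let $\bar\mu_n$ be the average of the laws of $\bu(0),\dots,\bu(n-1)$. Put $h_\sigma=\log(\sigma\sqrt{2\pi e})$ and
\[
\phi_m(\bu)=\E[\log\cV(D_m)\mid\bu(0)=\bu].
\]
This function is continuous and nonnegative. The next lemma follows the proof of Ruelle's inequality \cite{Ruelle78}. It is a form of the bound of \cite{LTS} that is uniform in $\mu$.

\begin{lemma}\label{Lback}
There is a constant $c$, depending only on $N$, such that for every $m\ge1$
\[
\frac1nh(z^n|\xi^n)\le h_\sigma+\frac1m\int\phi_m\,d\bar\mu_n+\frac cm+O(1/n),
\]
where the last term is uniform in $\mu$.
\end{lemma}

\pf Cut $\R^N$ into cubes of side $\delta$, and let $q_s$ be the cube containing $\bu(s)$. The first and second derivatives of the $m$-step maps are bounded on $B$, uniformly in the input. So we can choose $\delta$ small enough for two properties to hold.

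First, $q_s$ and the input determine $y_s,\dots,y_{s+m-1}$ up to an error $\sigma/\sqrt m$. Second, the $m$-step image of $q_s\cap B$ lies within $\delta$ of its image by the affine approximation at any of its points. This image then meets at most $c_0\cV(D_m)$ cubes, where $c_0\ge1$ depends only on $N$ and $D_m$ may be evaluated at $\bu(s)$. Therefore, for $s+m<n$,
\[
H(q_{s+m}\mid q_s,\xi^n)\le\log c_0+\E\,\phi_m(\bu(s)).
\]

Fix $0\le r<m$. Let $q$ be the list made of $q_0$ and of the $q_s$ with $s<n$ and $s\equiv r \pmod m$. The first property and the Gaussian bound on entropy give $h(z^n|\xi^n,q)\le n(h_\sigma+1/2m)$. Hence
\[
h(z^n|\xi^n)\le H(q|\xi^n)+h(z^n|\xi^n,q)\le O(1)+\sum_{s<n,\ s\equiv r}\big[\log c_0+\E\,\phi_m(\bu(s))\big]+n\Big(h_\sigma+\frac1{2m}\Big).
\]
Averaging over $r$ gives the lemma. \eop

\subsection{Gain versus background.}

We need an entropy power inequality in which the input enters nonlinearly, with a gain that depends on a hidden variable. We adapt Rioul's proof of the classical inequality by transport and rotation \cite{Rioul}. Let $H_2(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

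\begin{lemma}\label{Lepi}
Let $U,X,w$ be independent, with $X$ uniform on $[-\epsilon,\epsilon]$ and $w$ standard Gaussian. Let $Z=F(U,X)+\sigma w$, where $F$ is bounded, is $C^1$ in $x$, and $a=\partial_xF$ lies between two positive constants. Then, for $0<\lambda<1$,
\[
I(X;Z)\ge\lambda\big[\log2\epsilon+\E\log a(U,X)-h(Z|X)\big]+\tfrac12H_2(\lambda).
\]
\end{lemma}

\pf Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density. Given $X=x$, the variable $Z$ has the distribution function $P(z|x)=\E\,\Phi((z-F(U,x))/\sigma)$ and a positive density $p(z|x)$. Differentiation gives
\[
-\partial_xP(z|x)=p(z|x)\,\bar a(x,z),\qquad \bar a(x,z)=\E[a(U,X)\mid X=x,Z=z].
\]
Define $Q(x,v)$ by $P(Q|x)=\Phi(v)$. It is $C^1$, with $\partial_xQ=\bar a(x,Q)$ and $\partial_vQ=\varphi(v)/p(Q|x)$.

We can realize the pair $(X,Z)$ with two independent standard Gaussians $S_1,S_2$, by setting $X=\epsilon(2\Phi(S_1)-1)$ and $Z=Q(X,S_2)$. The derivatives $Z_k=\partial Z/\partial S_k$ are
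\[
Z_1=2\epsilon\,\varphi(S_1)\,\bar a(X,Z),\qquad Z_2=\varphi(S_2)/p(Z|X).
\]
Both are positive. Their logarithms are integrable, because $|\log p(z|x)|$ grows at most quadratically in $z$. With $h_1=\frac12\log2\pi e$, Jensen's inequality for $\bar a$ gives the first of the relations
\begin{equation}\label{two}
h_1+\E\log Z_1\ge\log2\epsilon+\E\log a,\qquad h_1+\E\log Z_2=h(Z|X).
\end{equation}

Now write $S_1=\sqrt\lambda R_1-\sqrt{1-\lambda}R_2$ and $S_2=\sqrt{1-\lambda}R_1+\sqrt\lambda R_2$, where $R_1,R_2$ are again independent standard Gaussians. For fixed $R_2$, the variable $Z$ is an increasing function of $R_1$. A change of variable and the concavity of the logarithm give
\begin{align*}
h(Z)\ge h(Z|R_2)&=h_1+\E\log\big(\sqrt\lambda Z_1+\sqrt{1-\lambda}Z_2\big)\\
&\ge h_1+\lambda\,\E\log Z_1+(1-\lambda)\,\E\log Z_2+\tfrac12H_2(\lambda).
\end{align*}
Insert (\ref{two}) and subtract $h(Z|X)$. \eop

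Consider a coherent pair. Changing the sign of $z$ if necessary, we may assume $a>0$. By (\ref{out}), $\xi(t)$ is independent of $(\bu(t),\xi^t,z^t)$. So Lemma \ref{Lepi} applies conditionally on $(\xi^t,z^t)$, with $U=\bu(t)$ and $X=\xi(t)$. The chain rule and causality give
\[
I(\xi^n;z^n)\ge\sum_{t<n}I(\xi(t);z_t\mid\xi^t,z^t),\qquad \sum_{t<n}h(z_t\mid\xi^{t+1},z^t)=h(z^n|\xi^n).
\]
Put $\psi(\bu)=\frac1{2\epsilon}\int_{-\epsilon}^\epsilon\log|a(\bu,x)|\,dx$, which is continuous on $B$. We obtain
\begin{equation}\label{sum}
\frac1nI(\xi^n;z^n)\ge\lambda\Big[\log2\epsilon+\int\psi\,d\bar\mu_n-\frac1nh(z^n|\xi^n)\Big]+\tfrac12H_2(\lambda).
\end{equation}

Now let the initial law depend on $n$ in any way. Along a subsequence, $\bar\mu_n$ converges weakly. The limit $\nu$ is stationary, because the chain is Feller and one step changes $\bar\mu_n$ by at most $2/n$ in total variation. Insert Lemma \ref{Lback} in (\ref{sum}), let $n\to\infty$ along the subsequence, and then let $m\to\infty$. Finally use
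\[
\sup_\lambda\,[\lambda\Delta+\tfrac12H_2(\lambda)]=\tfrac12\log(1+e^{2\Delta}).
\]
Along the subsequence, this yields
\begin{equation}\label{rate}
\liminf\frac1nI(\xi^n;z^n)\ge\frac12\log\Big(1+\frac{2\epsilon^2}{\pi e\sigma^2}\,e^{2(\ell(\nu)-\Lambda(\nu))}\Big).
\end{equation}

\subsection{From information to codes.}

The channel need not be ergodic and need not forget its initial state, so (\ref{rate}) does not by itself provide codes. We construct them under the hypothesis
\begin{equation}\label{nc}
\text{for every }\bu\in B,\text{ the function }x\mapsto F(\bu,x)\text{ is not constant.}
\end{equation}
Coherent pairs satisfy it. Let $I_n$ be the infimum of $I(\xi^n;z^n)$ over all laws $\mu$ of $\bu(0)$, the input being white.

\begin{lemma}\label{Lcode}
Under (\ref{nc}), $C\ge I_n/n$ for every $n$. Moreover $I_{2N+1}>0$.
\end{lemma}

\pf The first step is a dimension count of the kind used by Sontag \cite{Sontag}. The other steps follow the theory of arbitrarily varying channels \cite{BBT,Ahlswede}.

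\textit{Step 1: sending one bit.} Let $r=2N+1$. For $\eta\in[-\epsilon,\epsilon]^r$, let $y^r(\bu,\eta)$ be the noiseless output from the state $\bu$, and let $Y(\eta)=\{y^r(\bu,\eta):\bu\in B\}$. Consider
\[
E=\{(\bu,\bu',\eta)\in B\times B\times[-\epsilon,\epsilon]^r:\ y^r(\bu,\eta)=y^r(\bu',0)\}.
\]
For fixed $(\bu,\bu')$ there are finitely many $\eta$. Indeed, by (\ref{nc}) and analyticity, each coordinate of $\eta$ has finitely many possible values once the previous ones are chosen. The set $E$ is definable in the real exponential field, which is o-minimal \cite{Wilkie}. In such a structure, a definable map does not increase dimension, and it preserves dimension if its fibres are finite \cite[Ch.~4]{vdD}. So $\dim E\le2N$, and the projection of $E$ on the variable $\eta$ is not the whole cube. We fix an $\eta$ outside this projection. The compact sets $Y(\eta)$ and $Y(0)$ are disjoint.

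By the Weierstrass theorem, there is a polynomial $\Pi$ with $\Pi\ge1$ on $Y(\eta)$ and $\Pi\le-1$ on $Y(0)$. The polynomial $\tilde\Pi=e^{-\sigma^2\nabla^2/2}\Pi$ satisfies $\E\,\tilde\Pi(y+\sigma w^r)=\Pi(y)$, with a bounded variance for bounded $y$. To send a bit, repeat $L$ times the word $\eta$ or the word $0$. The receiver takes the sign of the sum of the $L$ values of $\tilde\Pi$. By Chebyshev's inequality the error is $O(1/L)$, uniformly in the initial state.

\textit{Step 2: a score valid for every state.} Fix $n$. Let $p_\mu(z|\xi)$ and $p_\mu(z)$ be the conditional and marginal densities of $z^n$ for the initial law $\mu$. They are mixtures of Gaussians with bounded means. So their logarithms differ from that of the centred Gaussian by $O(1+|z|)$, uniformly in $\mu$ and $\xi$. This justifies the limits and the derivative below.

The mutual information is weakly continuous in $\mu$, so some $\mu_*$ attains $I_n$. For $n=r$, the conditional mean of $\tilde\Pi(z^r)$ given $\xi^r$ is continuous and not constant. Hence $I_r>0$.

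Put $\iota(\xi,z)=\log[p_{\mu_*}(z|\xi)/p_{\mu_*}(z)]$. The derivative of the mutual information along $(1-s)\mu_*+s\delta_\bu$, at $s=0$, is $\E[\iota\mid\bu(0)=\bu]-I_n$. By minimality it is nonnegative, so
\begin{equation}\label{score}
\E[\iota\mid\bu(0)=\bu]\ge I_n\qquad\text{for every }\bu\in B .
\end{equation}

\textit{Step 3: random codes.} We may assume $I_n>0$. Fix $0<\delta<I_n/2$, and draw $\lceil e^{k(I_n-2\delta)}\rceil$ independent white words, each made of $k$ blocks of length $n$. The score of a word is the sum of $\iota$ over its blocks. The receiver chooses a word whose score exceeds $k(I_n-\delta)$, if there is exactly one.

For the word that was sent, each block is independent of the state reached at its beginning. By (\ref{score}), each term of the score has conditional mean at least $I_n$ given the past, and it has bounded conditional variance. Chebyshev's inequality for martingales shows that this word fails the test with probability $O(1/k)$.

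Any other word is independent of the output, so the exponential of its score has mean $1$. It passes the test with probability at most $e^{-k(I_n-\delta)}$. Thus the mean error of the random code is at most $O(1/k)+e^{-k\delta}=O(1/k)$, uniformly in the initial state.

\textit{Step 4: one code for all states.} Draw $k^2$ independent codes of this kind. A message is now a couple formed by the index $\kappa$ of a code and a word of that code. The index is sent first, bit by bit, by Step 1 with $L=\lceil\sqrt k\rceil$. This takes a time $o(k)$ and fails with probability $o(1)$. The word is sent next.

Fix $\bu(0)$. The state reached after the index depends on $\kappa$, but not on the random codes. So the errors $e_\kappa(\bu(0))$ of the $k^2$ codes, each started from the corresponding state, are independent variables in $[0,1]$ with means $O(1/k)$. By Hoeffding's inequality, their average exceeds its mean by $k^{-1/4}$ with probability at most $e^{-2k^{3/2}}$.

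For any input, the whole noiseless output is a Lipschitz function of $\bu(0)$ with constant $e^{O(k)}$. The total variation between two Gaussians of variance $\sigma^2$ is at most the distance between their means divided by $\sigma$. So the same Lipschitz bound holds for $e_\kappa$, and it suffices to control the average on a net of $e^{O(k)}$ points of $B$. A union bound shows that some choice of the codes has error $o(1)$ for all $\bu(0)$ at once.

Other lengths are obtained by padding with zeros. The rate tends to $(I_n-2\delta)/n$, and $\delta$ is arbitrary. \eop

\noindent\textit{Proof of Theorem \ref{T1}.} Apply (\ref{rate}) to initial laws that attain $I_n$. Then use Lemma \ref{Lcode} and the definition of $\Gamma$. \eop

\subsection{Limits set by $\epsilon/\sigma$.}

\noindent\textit{Proof of Theorem \ref{T2}.} Fix a code and $\bu(0)$, and set the input to $0$ after the end of the word. Let $q_t$ be the cube of a grid of side $\sigma$ that contains $\bu(t)$, and let $q=(q_1,\dots,q_{n+d})$. Given $q_t$, the point $\bu(t+1)$ lies within $g\|\cJ\|\sqrt N\sigma$ of a known segment of length $2\epsilon$. So $q_{t+1}$ has at most $K'(1+\epsilon/\sigma)$ possible values, where $K'$ depends only on $N$ and $g\|\cJ\|$.

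Given $q$, each $y_t$ is known up to $\sigma/2$. The information between the message and $z^n$ is therefore at most
\[
H(q)+h(z^n|q)-nh_\sigma\le(n+d)\log\big[K'(1+\epsilon/\sigma)\big]+n/8 .
\]
Fano's inequality gives the upper bound. The last assertion follows from Theorem \ref{T1}, since $\Gamma$ is bounded away from $0$ for $\epsilon\le1$. \eop

\subsection{Competing paths.}

We now show that no state of the network makes the shortest paths cancel identically. We follow the complex poles of $\tanh$ from layer to layer. This method is due to Fefferman \cite{Fefferman}; see \cite{VB,GT} for its developments.

\begin{lemma}\label{Lpole}
Condition (W) implies (\ref{nc}).
\end{lemma}

\pf The case $d=0$ is trivial. Fix $\bu$. Let $L_s$ be the set of nodes in position $s$ on some shortest path from $j$ to $i$. For $b\in L_s$ put $v_b(x)=[\bG^s(\bG(\bu)+x\be_j)]_b$. Then $v_i=F(\bu,\cdot)$ and
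\[
v_j=x+c_j,\qquad v_{b'}=c_{b'}+\sum_{b\in L_s}J_{b'b}f(v_b)\quad(b'\in L_{s+1}),
\]
with real constants $c_{b'}$. Indeed, the other nodes that feed $b'$ are at distance more than $s$ from $j$, so they do not yet depend on $x$.

Let $\Omega_0=\mathbb C$. Let $\Omega_{s+1}$ be $\Omega_s$ minus the poles of the functions $f(v_b)$, $b\in L_s$. The poles of $f$ are the points $\zeta_k=\sqrt{-1}\,\pi(k+\frac12)/g$, and each $v_b$ is real on $\R$. By induction, the $v_b$ with $b\in L_s$ are holomorphic on $\Omega_s$, the removed set is discrete, and $\Omega_s$ is a connected open set containing $\R$.

We claim that for each $s<d$, some $x_s\in\Omega_s$ is a pole of exactly one $f(v_b)$ with $b\in L_s$. This is clear for $s=0$. Assume it for some $s<d-1$, with the node $b$. Call children of $b$ the nodes of $L_{s+1}$ that receive a link from $b$, and let $b_1$ be a child with the largest $|J_{b_1b}|$.

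The function $v_{b_1}$ has a pole at $x_s$. So for large $k$ there are points $x^{(k)}\in\Omega_{s+1}$, tending to $x_s$, with $v_{b_1}(x^{(k)})=\zeta_k$. If $b'\in L_{s+1}$ is not a child, $f(v_{b'})$ is meromorphic near $x_s$, so it has no pole at $x^{(k)}$ for large $k$. If $b'$ is another child, put $\rho=J_{b'b}/J_{b_1b}$. Then $v_{b'}-\rho v_{b_1}$ is holomorphic at $x_s$, and
\[
v_{b'}(x^{(k)})=\rho\zeta_k+{\rm const}+o(1).
\]
This can be a pole of $f$ only if $\rho k$ is within $o(1)$ of a fixed point of $\R/\mathbb Z$.

If $\rho$ is irrational, such $k$ have density $0$, by equidistribution. If $|\rho|=q/p$ in lowest terms, they have upper density at most $1/p$. In that case $q\le p$, so $p\ge K_b$ by (W). There are at most $K_b-1$ other children. Hence some large $k$ avoids all of them, and $x_{s+1}=x^{(k)}$ proves the claim.

It follows that $v_i$ has a pole at $x_{d-1}$. Since $v_i$ is holomorphic on the connected set $\Omega_d\supset\R$, it is not constant on $\R$. \eop

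\noindent\textit{Proof of Theorem \ref{T3}.} Positivity follows from Lemmas \ref{Lpole} and \ref{Lcode}. The upper bound is Theorem \ref{T2}.

For the lower bound, $a$ is analytic and $a(\bu,\cdot)\not\equiv0$ for every $\bu\in B$. By the Weierstrass preparation theorem, near each point of $B\times[-\epsilon,\epsilon]$ the function $a$ is a nonvanishing function times a monic polynomial in $x$. Also $\int_\R\max(0,-\log|x-\zeta|)\,dx\le2$ for every complex $\zeta$. By compactness there are constants $K_1,K_2$ such that, for all $\bu\in B$, $F(\bu,\cdot)$ has at most $K_1$ intervals of monotonicity in $[-\epsilon,\epsilon]$ and $\psi(\bu)\ge-K_2$.

Take a white input and any initial law. Condition on $\bu(t)$ and $w_t$, and then on the interval that contains $\xi(t)$. A change of variable gives
\[
h(z_t|z^t)\ge h(y_t|\bu(t))\ge\log2\epsilon-\log K_1-K_2 .
\]
Together with Lemma \ref{Lback} for $m=1$, this yields
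\[
\liminf_n I_n/n\ge\log2\epsilon-\log K_1-K_2-h_\sigma-\log\cV(g\cJ)-c .
\]
Lemma \ref{Lcode} completes the proof. \eop

\subsection{Exact rate in a chain.}

We use Pesin's formula for random maps \cite{LY}, \cite[Ch.~IV]{LQ}, in the following form. Compose independent, identically distributed $C^2$ diffeomorphisms of a compact manifold, whose $C^2$ norms and those of their inverses are bounded. If an ergodic stationary law is absolutely continuous, its entropy equals the sum of its positive Lyapunov exponents. In our notation the entropy is
\[
\sup_\cP\ \lim_n\frac1nH\big(\cP(\bu(0)),\dots,\cP(\bu(n-1))\mid\xi^n\big),
\]
where $\cP$ is a finite partition and $\cP(\bu)$ is the cell of $\bu$. The supremum is approached by grids of small mesh.

The formula applies to (\ref{dyn}) when $\det\cJ\ne0$. Indeed, $\bG$ is then a smooth embedding, so its restriction to a ball containing $B$ extends to a diffeomorphism of the sphere $S^N$ \cite{Palais}. On that region, the translations by $x\be_j$ are given by the flow of a compactly supported vector field.

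\medskip
\noindent\textit{Proof of Theorem \ref{T4}.} The shortest path visits every node, so it is unique and the pair is coherent. The lower bound is (\ref{rate}), with $\bar\mu_n=\nu$ for all $n$. For the upper bound we estimate both terms of $I(\xi^n;z^n)=h(z^n)-h(z^n|\xi^n)$.

Number the nodes $0,\dots,N-1$ by their distance from $j$. For $s<N$, the function $[\bG^s(\bu)]_i$ depends only on $u_{N-1-s},\dots,u_{N-1}$, and its derivative in $u_{N-1-s}$ never vanishes. So $\Theta(\bu)=([\bG^s(\bu)]_i)_{0\le s<N}$ is a diffeomorphism onto its image. Since an input needs $N$ steps to reach $i$,
\begin{equation}\label{flat}
(y_{t-N},\dots,y_{t-1})=\Theta(\bu(t)).
\end{equation}
Given $\bu(0)$, the map $\xi^n\mapsto y^n$ is triangular, with diagonal derivatives of modulus at least $\gamma$. Thus $y^n$ has a bounded density with bounded support. By (\ref{flat}), $\nu$ is absolutely continuous.

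By stationarity, and because independent noise increases entropy,
\[
\limsup_n\frac1nh(z^n)\le h(z_N|z^N)\le h(z^{N+1})-h(y^N).
\]
Differential entropy is upper semicontinuous under convergence in law with convergence of second moments. So, as $\sigma\to0$, the right side is at most $h(y_N|y^N)+o(1)$. By (\ref{flat}),
\[
h(y_N|y^N)=h(y_N|\bu(N))=\log2\epsilon+\ell(\nu).
\]

Next, fix a grid $\cP$. For $t\ge N$, estimate $\bu(t)$ by applying $\Theta^{-1}$ to a point of $\Theta(B)$ nearest to $(z_{t-N},\dots,z_{t-1})$. The boundaries of the cells are $\nu$-negligible. So this estimate lies in the right cell with a probability that does not depend on $t$ and tends to $1$ as $\sigma\to0$. Fano's inequality gives $H(\cP(\bu(t))\mid z^n)\le\tau(\sigma)$ for $N\le t<n$, with $\tau(\sigma)\to0$. These cells are functions of $\bu(0)$ and $\xi^n$, so
\[
h(z^n|\xi^n)-nh_\sigma=I(\bu(0);z^n\mid\xi^n)\ge H\big(\cP(\bu(N)),\dots,\cP(\bu(n-1))\mid\xi^n\big)-n\tau(\sigma).
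\]
Divide by $n$, let $n\to\infty$, then $\sigma\to0$, and then refine $\cP$. Pesin's formula gives $\liminf_n h(z^n|\xi^n)/n\ge h_\sigma+\Lambda(\nu)-o(1)$. Subtracting this from the bound on $h(z^n)/n$ proves the theorem. \eop

\section{Discussion.}

The experiments of \cite{CS} suggested that a chaotic network transmits slowly, at particular frequencies and toward particular nodes. Our results show that these restrictions come from the choice of modulation and receiver. With coding, and for almost all weights, every node that can be reached can be addressed. At high precision, each halving of the readout noise adds one bit per step, up to a bounded total correction.

The mechanism survives noise in the dynamics. Add to (\ref{dyn}) a disturbance of size at most $\delta\le1$ at each node, independent of the input and of the readout noise, and enlarge $B$ accordingly. For a coherent pair, Lemma \ref{Lepi} still applies, with the disturbance included in $U$. Take cubes of side $\sigma+\delta$. The cube of $\bu(t)$ and the input leave a bounded number of choices for the next cube, and they fix $y_t$ up to $O(\sigma+\delta)$. Hence $h(z^n|\xi^n)\le n[\log(\sigma+\delta)+O(1)]+O(1)$. The information rate is then at least $\frac12\log(1+c'\epsilon^2/(\sigma+\delta)^2)$, with $c'>0$ depending only on the network when $\epsilon\le1$. We have proved the coding theorem only for $\delta=0$.

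Several limitations should be kept in mind. Our receiver knows the parameters of the network, and we give no efficient algorithm for it, whereas the averaging of \cite{CS} is simple and needs no model. The exponents in (\ref{Gamma}) are those of the driven network, and we do not claim that they converge to those of the free network as $\epsilon\to0$. The constants in Theorem \ref{T3} depend on $\epsilon$. Theorem \ref{T4} concerns white inputs and does not determine the constant in the capacity itself.

Finally, (\ref{main}) uses only the first arrival of each input at the receiver. The resonances of \cite{CS} are produced by the later arrivals, and they may well improve the constant when $\epsilon\ll\sigma$. A bound that combines them with the factor $e^{-\Lambda}$ remains to be found.

\begin{thebibliography}{99}
\bibitem{CS} B. Cessac and J.A. Sepulchre, Transmitting a signal by amplitude modulation in a chaotic network, Chaos {\bf 16}, 013104 (2006); arXiv:nlin/0506061.
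\bibitem{Ruelle} D. Ruelle, Smooth dynamics and new theoretical ideas in nonequilibrium statistical mechanics, J. Stat. Phys. {\bf 95}, 393 (1999).
\bibitem{HGO} S. Hayes, C. Grebogi and E. Ott, Communicating with chaos, Phys. Rev. Lett. {\bf 70}, 3031 (1993).
\bibitem{FHS} U. Feldmann, M. Hasler and W. Schwarz, Communication by chaotic signals: the inverse system approach, Int. J. Circuit Theory Appl. {\bf 24}, 551 (1996).
\bibitem{BK} M.S. Baptista and J. Kurths, Transmission of information in active networks, arXiv:0712.3770.
\bibitem{Baggio} G. Baggio, V. Rutten, G. Hennequin and S. Zampieri, Efficient communication over complex dynamical networks: the role of matrix non-normality, arXiv:1904.02447.
\bibitem{LTS} G. Lajoie, J.-P. Thivierge and E. Shea-Brown, Structured chaos shapes spike-response noise entropy in balanced neural networks, arXiv:1311.7128.
\bibitem{LLTS} G. Lajoie et al., Revisiting chaos in stimulus-driven spiking networks: signal encoding and discrimination, arXiv:1604.07497.
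\bibitem{Shannon} C.E. Shannon, A mathematical theory of communication, Bell Syst. Tech. J. {\bf 27}, 379 and 623 (1948).
\bibitem{SOW} S. Shamai, L.H. Ozarow and A.D. Wyner, Information rates for a discrete-time Gaussian channel with intersymbol interference and stationary inputs, IEEE Trans. Inf. Theory {\bf 37}, 1527 (1991).
\bibitem{Ruelle78} D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Bras. Mat. {\bf 9}, 83 (1978).
\bibitem{Rioul} O. Rioul, Yet another proof of the entropy power inequality, IEEE Trans. Inf. Theory {\bf 63}, 3595 (2017); arXiv:1606.05969.
\bibitem{Sontag} E.D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, J. Nonlinear Sci. {\bf 12}, 553 (2002).
\bibitem{BBT} D. Blackwell, L. Breiman and A.J. Thomasian, The capacities of certain channel classes under random coding, Ann. Math. Stat. {\bf 31}, 558 (1960).
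\bibitem{Ahlswede} R. Ahlswede, Elimination of correlation in random codes for arbitrarily varying channels, Z. Wahrsch. Verw. Gebiete {\bf 44}, 159 (1978).
\bibitem{Wilkie} A.J. Wilkie, J. Amer. Math. Soc. {\bf 9}, 1051 (1996).
\bibitem{vdD} L. van den Dries, \textit{Tame Topology and O-minimal Structures} (Cambridge University Press, 1998).
\bibitem{Fefferman} C. Fefferman, Reconstructing a neural net from its output, Rev. Mat. Iberoamericana {\bf 10}, 507 (1994).
\bibitem{VB} V. Vla\v{c}i\'c and H. B\"olcskei, Affine symmetries and neural network identifiability, arXiv:2006.11727.
\bibitem{GT} P. Grohs and M. Tr\"odler, Full rank and stable sampling of $\tanh$ networks, arXiv:2611.25867.
\bibitem{LY} F. Ledrappier and L.-S. Young, Entropy formula for random transformations, Probab. Theory Relat. Fields {\bf 80}, 217 (1988).
\bibitem{LQ} P.-D. Liu and M. Qian, \textit{Smooth Ergodic Theory of Random Dynamical Systems}, Lecture Notes in Mathematics 1606 (Springer, 1995).
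\bibitem{Palais} R.S. Palais, Extending diffeomorphisms, Proc. Amer. Math. Soc. {\bf 11}, 274 (1960).
\end{thebibliography}

\end{document}
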